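\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sylvester waves and the Parkin--Shanks problem\\ for restricted partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_N(n)$ be the number of partitions of $n$ into at most $N$ parts. We prove that the density of the integers $n$ with $p_N(n)$ odd tends to $1/2$ as $N\to\infty$. This is the restricted analog of the Parkin--Shanks conjecture; the lower bound known before was $2/(N(N+1))$. More generally, for every modulus $m$, blocks of consecutive values of $p_N(n)$ become equidistributed modulo $m$ along every arithmetic progression. The proofs use the Sylvester waves of period just above $N/2$, Euler's pentagonal number theorem and a matrix rigidity argument.
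\end{abstract}

\section{Introduction}
\subsection{Partitions modulo $m$}
Write $p(n)$ for the number of partitions of $n$, and $p_N(n)$ for the number having at most $N$ parts. Then
\[
 \sum_{n\gqs 0}p_N(n)q^n=\frac1{(q)_N}, \qquad (q)_N:=(1-q)(1-q^2)\cdots(1-q^N).
\]
The sizes of these numbers are well understood, but their distribution in residue classes is not. Parkin and Shanks \cite{PS} conjectured that $p(n)$ is odd with density $1/2$. Newman \cite{Ne} conjectured that $p(n)$ lies infinitely often in every class to every modulus. Both parities are known to occur in every arithmetic progression, by work of Ono and Radu on Subbarao's conjecture (see \cite{Ra}). However, neither parity is known to have positive density; see \cite{Wa} for recent lower bounds.

For fixed $N$ the sequence $p_N(n) \bmod m$ is periodic. Its period was found by Nijenhuis and Wilf \cite{NW} and Kwong \cite{Kw}, and it satisfies congruences such as those of Kronholm \cite{Kro}. In particular, the density $\delta_N$ of the $n$ with $p_N(n)$ odd exists. Karhadkar \cite{Ka} studied it as the restricted form of the Parkin--Shanks problem and computed the values in Table \ref{tab}.

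\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccc}
$N$&1&2&3&4&5&6&7&8&9&10\\ \hline
$\delta_N$&$1$&$1/2$&$5/12$&$11/24$&$1/2$&$29/60$&$23/56$&$1/2$&$27/56$&$1/2$
\end{tabular}
\caption{The odd density of $p_N(n)$, from \cite{Ka}}\label{tab}
\end{table}

He proved that
\begin{equation}\label{old}
 \delta_N\gqs \frac{2}{N(N+1)} \quad\text{for all $N$}, \qquad\qquad \delta_N\lqs \frac23 \quad\text{for infinitely many $N$}.
\end{equation}
Gajdzica \cite{Ga} extended these bounds to general sets of parts. We know of no improvement of \eqref{old} in the literature.

Our approach starts from Sylvester's decomposition
\[
 p_N(n)=\sum_{k=1}^N W_k(N,n),
\]
where the {\em wave} $W_k(N,n)$ is a polynomial in $n$ on each residue class modulo $k$. O'Sullivan \cite{OS} showed that the first waves fail to approximate $p_N(n)$ when $n$ and $N$ are large and comparable, and traced this failure to the waves with $N/2<k\lqs N$. We will see that the same waves govern the arithmetic of $p_N(n)$.

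For example, take $N=7$. Separating $W_5$ and $W_7$ from the other waves gives
\[
 p_7(n)\equiv \varepsilon(n)+\mathbf 1_{n\equiv 1 \bmod 5}+\mathbf 1_{n\equiv 0\bmod 7} \pmod 2,
\]
where $\varepsilon(n)$ has period $48$ and is odd $14$ times in each period. The three terms are independent by the Chinese remainder theorem. Hence
\begin{equation}\label{seven}
 1-2\delta_7=\frac5{12}\cdot\frac35\cdot\frac57=\frac5{28},
\end{equation}
in agreement with Table \ref{tab}.

\subsection{Main results}
We determine the limit of $\delta_N$.

\begin{theorem}\label{ma1}
There is an absolute constant $c>0$ such that
\[
 \delta_N=\frac12+O\Bigl(e^{-c\sqrt{\log N}}\Bigr).
\]
\end{theorem}

This is the simplest case of our main result, which allows any modulus, any pattern of consecutive values and any arithmetic progression.

\begin{theorem}\label{ma2}
Fix integers $m\gqs2$, $d\gqs0$ and $Q\gqs1$. For all integers $n_0,r_0,\dots,r_d$, the set of $n\gqs 0$ satisfying
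\begin{equation}\label{pat}
 n\equiv n_0 \bmod Q, \qquad p_N(n+i)\equiv r_i \bmod m \quad (0\lqs i\lqs d)
\end{equation}
has density
\begin{equation}\label{dens}
 \frac1{Q\,m^{d+1}}+O\Bigl(e^{-c\sqrt{\log N}}\Bigr).
\end{equation}
Here $c>0$ and the implied constant depend only on $m$, $d$ and $Q$.
\end{theorem}

So, given a modulus and a progression, the analogs of the conjectures of Newman and Subbarao hold for all large $N$, with asymptotically equal frequencies. The theorem also applies to partitions into exactly $N$ parts and into $N$ distinct parts, since these are counted by shifts of $p_N(n)$.

The period of $p_N(n) \bmod m$ is $e^{(1+o(1))N}$. Equidistribution sets in much sooner than this.

\begin{theorem}\label{ma3}
Fix $m$, $d$ and $Q$, let $N$ be large and let $X\gqs \exp(30N/\log\log N)$. Among any $X$ consecutive integers $n\gqs0$, the proportion satisfying \eqref{pat} is
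\[
 \frac1{Q\,m^{d+1}}+O\Bigl(e^{-c(\log N)^{1/4}}\Bigr),
\]
where $c>0$ and the implied constant depend only on $m$, $d$ and $Q$.
\end{theorem}

If a few values of $N$ are omitted, we obtain a far smaller error and can treat quite general sets of parts. For a finite set $A$, let $p_A(n)$ count the partitions of $n$ with parts in $A$. Thus $p_N=p_A$ for $A=\{1,\dots,N\}$.

\begin{theorem}\label{ma4}
Let $\mathcal A$ be a set of positive integers that contains $X^{1-o(1)}$ primes in $(3X/5,X]$ as $X\to\infty$. Fix $m$, $d$, $Q$ and $0<\theta<1/5$, and replace $p_N$ in \eqref{pat} by $p_{\mathcal A\cap[1,N]}$. Then the density of \eqref{pat} is within $\exp(-N^\theta)$ of $1/(Qm^{d+1})$ for all $N\in\mathcal A\cap[1,X]$ with at most
$X^{(2+5\theta)/3+o(1)}$
exceptions.
\end{theorem}

We may take $\mathcal A$ to be all positive integers, the odd integers, or any union of residue classes that includes a reduced class.

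These theorems do not prove the Parkin--Shanks conjecture for $p(n)$ itself, since the limits in $N$ and $n$ cannot simply be exchanged. Indeed, Ramanujan's congruence $p(5n+4)\equiv0 \bmod 5$ shows that the analog of Theorem \ref{ma2} for $p(n)$ is false when $m=Q=5$.

As in \eqref{seven}, every prime $\ell$ with $N/2<\ell\lqs N$ contributes an independent factor to $1-2\delta_N$. The difficulty is that this factor may be as large as $1-2/\ell$, and the product of these numbers tends to $1$. We therefore need waves that are provably far from constant modulo a prime. We find them at $k=(N+1+s)/2$ with $s$ of size $\sqrt N$, where $W_k$ is given by the coefficients of the polynomial $(q)_s$. Such $k$ are mostly composite, so $W_k$ is not independent of the other waves. A rigidity argument shows that the other waves cannot cancel it. The coefficients of $(q)_s$ are in turn governed by the functions $p_j(n)$ with $j$ of size $\log s$, and this lets the argument improve on its own input.

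\section{Sylvester waves modulo $m$}\label{sw}
\subsection{Basic properties}
Let $A$ be a nonempty subset of $\{1,\dots,N\}$. Sylvester's theorem states that, for $n \gqs 0$,
\begin{equation}\label{wave}
 p_A(n)=\sum_{k=1}^N W_k(A,n), \qquad
 W_k(A,n):=\res_{z=0}\sum_\rho\frac{\rho^ne^{nz}}{\prod_{a\in A}(1-\rho^{-a}e^{-az})},
\end{equation}
where $\rho$ runs over the primitive $k$th roots of unity. On each residue class modulo $k$, the wave $W_k(A,n)$ is a polynomial in $n$ of degree less than $N$ with rational coefficients. See \cite[Sect.~2]{OS} for these facts. We use \eqref{wave} to define $p_A(n)$ for all $n\in\Z$.

The following notation is kept throughout. Fix $m$, $d$, $Q$, a prime $p\mid m$ and a polynomial
\[
 F(q)=\lambda_0+\lambda_1q+\dots+\lambda_dq^d\in\Z[q], \qquad F\not\equiv0 \bmod p.
\]
Implied constants, positive constants $c$ and the meaning of ``large'' may depend on these data, and $N$ is always large. The letters $\ell$ and $r$ denote primes, $\E$ denotes the uniform average, and $e(x):=e^{2\pi ix}$. We study
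\[
 f(n):=\sum_{i=0}^d\lambda_i\,p_A(i-n)=\sum_{k=1}^Nf_k(n), \qquad f_k(n):=\sum_{i=0}^d\lambda_iW_k(A,i-n).
\]
Set
\[
 L_0:=mQ\prod_{r\lqs\sqrt N}r^{2\lfloor\log N/\log r\rfloor}, \qquad L:=L_0\prod_{\sqrt N<\ell\lqs N}\ell.
\]
All prime factors of $L_0$ are at most $\sqrt N$, and $\log L_0\ll\sqrt N$.

The function $p_A$ is integer valued on $\Z$ and has period $L$ modulo $m$. To see this, put $\Lambda:=\operatorname{lcm}(1,\dots,N)$. Then $p_A(n+j\Lambda)$ is a polynomial in $j$ that is integral for large $j$, so it is an integer combination of the $\binom ji$ with $0\lqs i<N$. When $j=L/\Lambda$, the identity $i\binom ji=j\binom{j-1}{i-1}$ shows that $m$ divides $\binom ji$ for $1\lqs i<N$.

The individual waves have denominators, which we handle as follows. Let $\Z_{(m)}$ be the ring of rationals with denominator prime to $m$. For $\mu$ large enough in terms of $N$, the class of $f_k(n)$ in $\Q/m\Z_{(m)}$ depends only on $n \bmod km^\mu$. Let $L_1$ be the largest divisor of $L_0$ composed of primes dividing $m$. Choose, once and for all, a lift of each class modulo $L_1$ to a class modulo $L_1m^\mu$. By the Chinese remainder theorem, this lifts each class modulo $L$ to one modulo $Lm^\mu$. In this way the $f_k$ become functions $\Z/L\to\Q/m\Z_{(m)}$ with sum $f$, and
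\begin{equation}\label{dep}
 f_k(n) \text{ depends only on $n \bmod k$ and $n\bmod L_1$.}
\end{equation}
Note that two integers are congruent modulo $m\Z_{(m)}$ exactly when they are congruent modulo $m$.

\subsection{Independence}
Give $n\in\Z/L$ the coordinates $y:=n\bmod L_0$ and $x_\ell:=n\bmod\ell$ for $\sqrt N<\ell\lqs N$. Write $f(y,0)$ for the value of $f$ when every $x_\ell$ is $0$. Let $G_\ell(x,y)\in\Z/m$ be the change in this value when the single coordinate $x_\ell$ is moved from $0$ to $x$.

\begin{lemma}\label{add}
We have
$\displaystyle f(n)\equiv f(y,0)+\sum_{\sqrt N<\ell\lqs N}G_\ell(x_\ell,y) \pmod m$.
\end{lemma}
\begin{proof}
The identity is additive in $f$. It holds for each $f_k$ by \eqref{dep}, because $k\lqs N$ has at most one prime factor exceeding $\sqrt N$.
\end{proof}

For a function $G$ on $\Z/\ell$ with values in $\Z/m$ or $\Fp$, measure its distance from the constants by
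\[
 \norm G:=\frac1\ell\,\min_{\kappa}\#\{x\in\Z/\ell : G(x)\not\equiv\kappa\bmod p\}.
\]
The proportion of pairs $x,x'$ with $G(x)\neq G(x')$ is at least $\norm G$. Also $1-\cos(2\pi j/m)\gqs8/m^2$ when $m\nmid j$. So for $G:\Z/\ell\to\Z/m$ we have $|\E_x\,e(G(x)/m)|^2\lqs1-8\norm G/m^2$, and therefore
\begin{equation}\label{one}
 \bigl|\E_x\,e(G(x)/m)\bigr|\lqs1-4\norm G/m^2.
\end{equation}
Define the {\em bias} of $f$ by
\[
 B(f):=\E_y\bigl|\E_{(x_\ell)}\,e(f(n)/m)\bigr|.
\]
For any set $\mathcal L$ of primes in $(\sqrt N,N]$, Lemma \ref{add} and \eqref{one} give our basic inequality
\begin{equation}\label{key}
 B(f)\lqs\E_y\exp\bigl(-4S_{\mathcal L}(y)/m^2\bigr), \qquad S_{\mathcal L}(y):=\sum_{\ell\in\mathcal L}\norm{G_\ell(\cdot,y)}.
\end{equation}

\subsection{Explicit waves}
If $k\in A$ and $k>N/2$, then the pole in \eqref{wave} is simple and
\begin{equation}\label{simple}
 f_k(n)=\frac1k\sum_\rho\rho^{-n}F(\rho)\prod_{a\in A,\ a\neq k}(1-\rho^{-a})^{-1}.
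\end{equation}

\begin{lemma}\label{prime}
Let $\ell\in A$ be a prime with $\ell>N/2$. Then $f_\ell$ has period $\ell$ and takes values in $\Z[1/\ell]$, so it may be reduced modulo $p$. For every $y$,
\[
 \norm{G_\ell(\cdot,y)}=\norm{f_\ell}\gqs1/\ell.
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{simple}, since each $1-\rho^{-a}$ divides $\ell$ in $\Z[\rho]$. No other wave involves $x_\ell$, so $G_\ell(x,y)\equiv f_\ell(x)-f_\ell(0)$. The polynomial $u(q):=\sum_{x=0}^{\ell-1}f_\ell(x)q^x$ satisfies
\begin{equation}\label{urho}
 u(1)=0, \qquad u(\rho)\prod_{a\in A,\ a\neq\ell}(1-\rho^{-a})=F(\rho)
\end{equation}
for each primitive $\ell$th root of unity $\rho$. If $f_\ell$ were constant modulo $p$, then $u(\rho)$, and hence $F(\rho)$, would lie in $p\Z[\rho,1/\ell]$. This is impossible, because $F\not\equiv0\bmod p$ and $d\lqs\ell-2$.
\end{proof}

Let $\beta_j$ be the density of the integers $n$ for which
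\begin{equation}\label{beta}
 \lambda_0\,p_j(n)+\lambda_1\,p_j(n-1)+\dots+\lambda_d\,p_j(n-d)\not\equiv0\bmod p.
\end{equation}
The left side is $f^*(d-n)$, where $f^*$ is the function $f$ formed from $A=\{1,\dots,j\}$ and the reversed polynomial $q^dF(1/q)$. Taking the bias with $m=p$, $Q=1$ and $N=j$, we have
\begin{equation}\label{betab}
 1-2\beta_j\lqs B(f^*).
\end{equation}
Combine this with \eqref{key}, Lemma \ref{prime} and the estimate $\sum_{j/2<\ell\lqs j}1/\ell\gg1/\log j$ to obtain a first bound.

\begin{cor}\label{first}
For large $j$ we have $\beta_j\gg1/\log j$.
\end{cor}

We turn to composite periods, with $A=\{1,\dots,N\}$. Define the integers $\gamma_s(n)$ by
\[
 F(q)\,(q)_s=\sum_{n\gqs0}\gamma_s(n)q^n.
\]
Let $N/2<k\lqs N$ and $s:=2k-N-1$. For a primitive $k$th root of unity $\rho$, the product of $1-\rho^{-a}$ over $1\lqs a\lqs2k-1$, $a\neq k$, equals $k^2$. The factors with $a>N$ have product $(\rho)_s$. So \eqref{simple} becomes
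\begin{equation}\label{comp}
 f_k(n)=\frac1{k^3}\sum_\rho\rho^{-n}F(\rho)\,(\rho)_s,
\end{equation}
a variant of the formula for these waves in \cite[Sect.~2.2]{OS}.

\begin{prop}\label{iso}
Let $A=\{1,\dots,N\}$. Suppose that $k=\ell b\in(N/2,N]$ is squarefree and prime to $m$, with $\ell>\sqrt N$. Put $s=2k-N-1$ and suppose that $d+s(s+1)/2<k/2$. Regard $\gamma_s(n)$, $0\lqs n<k$, as a function $\gamma(x,y)$ on $\Z/k=\Z/\ell\times\Z/b$.

Then there is a space $V$ of functions $\Z/b\to\Fp$ with $\dim V\lqs b-\varphi(b)$, and a partition of $\Z/L_0$ into blocks, with the following properties. Each block is a complete residue system modulo $b$. On each block, identified with $\Z/b$, we have modulo $p$
\[
 k^2G_\ell(x,\cdot)-\gamma(x,\cdot)+\gamma(0,\cdot)\in V \qquad\text{for all } x\in\Z/\ell.
\]
\end{prop}
\begin{proof}
Split $y\in\Z/L_0$ into its prime power coordinates, and for each $r\mid b$ write the coordinate at $r$ in base $r$. A block is obtained by letting the units digits of these coordinates vary while everything else is fixed.

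Fix a block, let $x_\ell$ vary too, and set the other coordinates $x_{\ell'}$ to $0$. The resulting $k$ points are identified with $\Z/k=\prod_{r\mid k}\Z/r$. For $r\mid k$, let $\partial_r$ be the operator that subtracts from a function the same function with its $r$-coordinate set to $0$. These operators commute, so $\partial:=\prod_{r\mid k}\partial_r$ kills every function that is independent of some coordinate.

If $k'\lqs N$ and $k'\neq k$, then $k\nmid k'$. So some $r\mid k$ does not divide $k'L_1$, and $\partial f_{k'}=0$ by \eqref{dep}. If the sum in \eqref{comp} is extended to all $k$th roots of unity, it gives $k^{-2}\gamma$. Each added term has a period properly dividing $k$ and is killed by $\partial$. Therefore
\[
 \partial(k^2f-\gamma)\equiv0\bmod p.
\]
Since $\partial_\ell f=G_\ell$, this is the claim with $V$ the kernel of $\prod_{r\mid b}\partial_r$. A function in $V$ is determined by its values at the $b-\varphi(b)$ points having a zero coordinate, which bounds $\dim V$.
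\end{proof}

\section{Equidistribution of restricted partitions}\label{eq}
Until Section \ref{den} we take $A=\{1,\dots,N\}$. For large $s$ put
\[
 J_s:=\Bigl\lfloor\frac{\log s}{10}\Bigr\rfloor, \qquad R_s:=(s+1)J_s, \qquad
 \alpha_s:=\frac1{R_s}\,\#\{0\lqs n<R_s : \gamma_s(n)\not\equiv0\bmod p\}.
\]
Theorem \ref{ma2} rests on two results. The first passes from partitions with about $\log s$ parts to the coefficients of $F(q)(q)_s$.

\begin{theorem}\label{thma}
For large $s$ we have $\alpha_s\gg\min\{\beta_j : J_s/4\lqs j\lqs J_s/2\}$.
\end{theorem}

The second passes from these coefficients to partitions with about $s^2$ parts.

\begin{theorem}\label{thmb}
Suppose that $\alpha_s\gqs\alpha>0$ for all $s\in[\sqrt N/10,\sqrt N/5]$. Then there is a set $\mathcal L$ of at most $\sqrt N$ primes in $(\sqrt N,N]$ such that
\[
 S_{\mathcal L}(y)\gg\alpha\sqrt{\log N}
\]
for all $y\in\Z/L_0$ outside a subset of proportion $O\bigl(\alpha^{-2}e^{-c\sqrt{\log N}}\bigr)$. The constants do not depend on $\alpha$.
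\end{theorem}

They are proved in Sections \ref{pfa} and \ref{pfb}. We apply each of them twice.

\begin{prop}\label{boot}
There is a set $\mathcal L$ of at most $\sqrt N$ primes in $(\sqrt N,N]$ such that $S_{\mathcal L}(y)\gg\sqrt{\log N}$ for all but a proportion $O(e^{-c\sqrt{\log N}})$ of $y$. Consequently
$B(f)\ll e^{-c\sqrt{\log N}}$.
\end{prop}
\begin{proof}
By Corollary \ref{first} and Theorem \ref{thma}, we may take $\alpha\gg1/\log\log N$ in Theorem \ref{thmb}. Then \eqref{key} shows that $B(f)\to0$ as $N\to\infty$. This holds for every choice of the fixed data, and so it applies to $f^*$. Hence \eqref{betab} gives $\beta_j\gqs1/4$ for large $j$. Theorem \ref{thma} now allows $\alpha\gg1$, and a second use of Theorem \ref{thmb} and \eqref{key} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ma1} and \ref{ma2}]
The indicator function of the conditions modulo $m$ in \eqref{pat} is
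\begin{equation}\label{four}
 \frac1{m^{d+1}}\sum_{0\lqs\lambda_0,\dots,\lambda_d<m}e\Bigl(\frac1m\sum_{i=0}^d\lambda_i\bigl(p_N(n+i)-r_i\bigr)\Bigr).
\end{equation}
The zero vector gives the main term of \eqref{dens}. In any other term, cancel the common factor of $\lambda_0,\dots,\lambda_d$ and $m$, and let $p$ be a prime dividing the new modulus. Up to a constant of absolute value $1$, the term is then of the form $e(f(-n)/m)$ with data as in Section \ref{sw}. The condition modulo $Q$ involves only $y$. So the term contributes at most $B(f)$ to the density, and Proposition \ref{boot} applies. Theorem \ref{ma1} is the case $m=2$, $d=0$, $Q=1$.
\end{proof}

\section{Required results}
Besides standard estimates for sums over primes, we need two classical tools.

\subsection{Sums of fractional parts}
Put $\psi(x):=x-\lfloor x\rfloor-1/2$. Suppose that $\phi''$ is continuous and monotone, with $|\phi''|\asymp\lambda$, on an interval of length at most $U$, where $U\gqs1$. Van der Corput's theorem \cite[Chap.~1]{Kr} states that the sum of $\psi(\phi(u))$ over the integers $u$ in this interval is $O(U\lambda^{1/3}+\lambda^{-1/2})$. Applying it to $\phi(u)=X/u$ on dyadic ranges gives
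\begin{equation}\label{vdc}
 \sum_{u\in I}\psi(X/u)\ll X^{1/3}\log X
\end{equation}
for $X\gqs2$ and every interval $I\subseteq[1,2\sqrt X]$. The implied constant is absolute.

\subsection{The sieve}
Call an integer {\em $z$-rough} if it has no prime factor $\lqs z$. Put $\sigma(z):=\prod_{r\lqs z}(1-1/r)$, so that $\sigma(z)\asymp1/\log z$. The next result contains special cases of the fundamental lemma of the sieve and of the Brun--Titchmarsh inequality; see \cite[Chaps.~2, 3]{HR}.

\begin{theorem}\label{sieve}
There is an absolute constant $u_0$ such that, for $z\gqs2$, every interval of length $Y\gqs z^{u_0}$ contains between $0.9\,Y\sigma(z)$ and $1.1\,Y\sigma(z)$ integers that are $z$-rough. Also, every interval of length $Y\gqs2$ contains $O(Y/\log Y)$ primes.
\end{theorem}

\section{Proof of Theorem \ref{thma}}\label{pfa}
\begin{proof}[Proof of Theorem \ref{thma}]
Write $J=J_s$ and $R=R_s$, and let $\beta$ be the minimum in the statement. We work in $\Fp[[q]]$. Put $g(a):=a(3a-1)/2$. Euler's two identities
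\[
 \prod_{i\gqs1}(1-q^i)=\sum_{a\in\Z}(-1)^aq^{g(a)}, \qquad \prod_{i\gqs s+1}\frac1{1-q^i}=\sum_{j\gqs0}\frac{q^{j(s+1)}}{(q)_j}
\]
give
\begin{equation}\label{euler}
 F(q)(q)_s=\sum_{j\gqs0}\sum_{a\in\Z}(-1)^aq^{t(j,a)}\frac{F(q)}{(q)_j}, \qquad t(j,a):=j(s+1)+g(a).
\end{equation}
We will multiply \eqref{euler} by a binomial that turns each relevant term into a short polynomial. We then show that many of these polynomials overlap no other.

Let $M$ be $\operatorname{lcm}(1,\dots,J)$ times the least power of $p$ that is at least $J$. In characteristic $p$ we have $(q)_J\mid1-q^M$. Also $M\lqs pJ\cdot3^J\lqs s^{1/5}$ for large $s$. Let $\eta>0$ be a small absolute constant, to be chosen below, and take a multiple $D$ of $M$ with
\[
 \eta\sqrt R/J\lqs D\lqs2\eta\sqrt R/J.
\]
For $0\lqs j<J$, the series $C_j(q):=(1-q^D)F(q)/(q)_j$ is a polynomial of degree at most $D+d<2D$. When $j\gqs1$, the sequence $p_j(n)\bmod p$ has period $D$. For $d\lqs n<D$, the coefficient of $q^n$ in $C_j$ is the left side of \eqref{beta}. So, using Corollary \ref{first},
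\begin{equation}\label{cj}
 C_j \text{ has at least } \beta D-d\gqs\beta D/2 \text{ nonzero coefficients} \qquad (J/4\lqs j\lqs J/2).
\end{equation}
Let $\Omega$ be the set of pairs $(j,a)$ with $0\lqs j<J$ and $g(a)<R$. From \eqref{euler},
\begin{equation}\label{short}
 (1-q^D)F(q)(q)_s\equiv\sum_{(j,a)\in\Omega}(-1)^aq^{t(j,a)}C_j(q) \pmod{q^R}.
\end{equation}

Call $(j,a)\in\Omega$ {\em crowded} if there is another $(j',a')\in\Omega$ with $|t(j,a)-t(j',a')|<2D$. We count the crowded pairs by means of the factorization
\begin{equation}\label{fac}
 2\bigl(g(a)-g(a')\bigr)=(a-a')(3a+3a'-1).
\end{equation}
All implied constants in this count are absolute.

If $j=j'$, then both factors in \eqref{fac} are nonzero, and so both are less than $4D$ in absolute value. Hence $a=O(D)$, and this case gives $O(JD)$ crowded pairs.

Now fix $j$ and $j'$ with $h:=|j-j'|\gqs1$. Let $u\lqs v$ be the absolute values of the two factors in \eqref{fac}. Each $(u,v)$ comes from at most $8$ choices of $(a,a')$. We have
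\[
 X_-<uv<X_+ \qquad\text{for}\qquad X_\pm:=2h(s+1)\pm4D\in[hs,3hs].
\]
Since $a^2\lqs g(a)<R$, and likewise for $a'$, we also have $v\lqs7\sqrt R$. Hence $u$ lies between $hs/(7\sqrt R)$ and $\sqrt{3hs}$, and the ratio of these limits is $O(\sqrt{J/h})$. By \eqref{vdc}, the number of $(u,v)$ is at most
\[
 \sum_u\Bigl(\Bigl\lfloor\frac{X_+}u\Bigr\rfloor-\Bigl\lfloor\frac{X_-}u\Bigr\rfloor\Bigr)
 =\sum_u\frac{8D}u+O\bigl(R^{1/3}\log R\bigr)\ll D\log\frac{2J}h+R^{1/3}\log R.
\]
Each $h<J$ arises from at most $2J$ choices of $(j,j')$, and $\sum_{h<J}\log(2J/h)\ll J$. So the total number of crowded pairs is
\[
 \ll J^2D+J^2R^{1/3}\log R\ll\bigl(\eta+o(1)\bigr)J\sqrt R.
\]

On the other hand, there are $\gg J\sqrt R$ pairs with $J/4\lqs j\lqs J/2$ and $g(a)\lqs R/4$. Fix $\eta$ so small that at least half of them are not crowded. For each of these, the corresponding term of \eqref{short} has all its exponents below $3R/4+2D<R$, and it shares no exponent with any other term. By \eqref{cj}, the left side of \eqref{short} therefore has
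\[
 \gg J\sqrt R\cdot\beta D\gg\beta R
\]
nonzero coefficients of degree less than $R$. Multiplying by $1-q^D$ at most doubles the number of such coefficients, so $\alpha_s\gg\beta$.
\end{proof}

\section{Proof of Theorem \ref{thmb}}\label{pfb}
\subsection{Choosing the waves}
Let $I$ be the real interval of those $k$ with $\sqrt N/10\lqs2k-N-1\lqs\sqrt N/5$. Its length is $H:=\sqrt N/20$. Put $z:=\exp(c_0\sqrt{\log N})$. Let $\mathcal K$ be the set of integers in $I$ that are squarefree, composite and $z$-rough, and have a prime factor exceeding $\sqrt N$.

\begin{lemma}\label{many}
If the absolute constant $c_0>0$ is small enough, then $|\mathcal K|\gg\sqrt N/\log z$.
\end{lemma}
\begin{proof}
We use Chebyshev's method for finding large prime factors. Write $\sigma=\sigma(z)$. By Theorem \ref{sieve}, there are at least $0.9H\sigma$ integers in $I$ that are $z$-rough. If such an integer $k$ is divisible by $r$, then $k/r$ is $z$-rough and lies in an interval of length $H/r$. Use Theorem \ref{sieve} when $r\lqs H/z^{u_0}$ and the trivial bound otherwise. This gives
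\begin{align*}
 \sum_{\substack{k\in I\\ z\text{-rough}}}\ \sum_{\substack{r\mid k\\ r\lqs\sqrt N}}\log r
 &\lqs1.1H\sigma\sum_{r\lqs\sqrt N}\frac{\log r}r+\sum_{H/z^{u_0}<r\lqs\sqrt N}\Bigl(\frac Hr+1\Bigr)\log r\\
 &\lqs0.56\,H\sigma\log N+O(H\log z).
\end{align*}
The error term is $O(c_0^2H\sigma\log N)$ with an absolute constant. So the total is at most $0.59H\sigma\log N$ when $c_0$ is small. A squarefree $k$ with no prime factor above $\sqrt N$ contributes $\log k\gqs\log(N/2)$ to the left side. Hence there are at most $0.6H\sigma$ such $k$.

The number of $z$-rough $k\in I$ that are not squarefree is at most
\[
 \sum_{z<r\lqs\sqrt N}\Bigl(\frac H{r^2}+1\Bigr)\ll\frac Hz+\frac H{\log N},
\]
and $I$ contains $O(H/\log N)$ primes. Both quantities are $o(H\sigma)$, so $|\mathcal K|\gqs0.2H\sigma$.
\end{proof}

\subsection{Rigidity}
By Proposition \ref{iso}, the matrix $k^2G_\ell(x,y)$ differs from $\gamma(x,y)$ by a matrix of small rank. We show next that such a change cannot remove many nonzero entries. This is a rigidity statement in the sense of Valiant \cite{Va}. It holds because $\gamma$ vanishes on half of $\Z/k$, which gives the matrix an echelon shape. Write $x_+:=\max(x,0)$.

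\begin{prop}\label{rigid}
Let $k=\ell b$ with $(\ell,b)=1$, and identify $\Z/k$ with $\Z/\ell\times\Z/b$. Suppose that $\gamma:\Z/k\to\Fp$ vanishes for $k/2\lqs n<k$. Let $V$ be a space of functions $\Z/b\to\Fp$, and let $\Gamma:\Z/\ell\times\Z/b\to\Fp$ satisfy $\Gamma(x,\cdot)-\gamma(x,\cdot)\in V$ for every $x$. For $0<R\lqs k/2$ put
\[
 w(y):=\#\{0\lqs n<R : n\equiv y\bmod b,\ \gamma(n)\neq0\}, \qquad w^*(y):=\#\{x : \Gamma(x,y)\neq0\}.
\]
Then
\[
 \sum_{y\in\Z/b}\bigl(w(y)-w^*(y)\bigr)_+\lqs2\lceil R/\ell\rceil\cdot\dim V\cdot\max_yw(y).
\]
\end{prop}
\begin{proof}
Put $K:=\lceil R/\ell\rceil$. Write each $y\in\Z/b$ as $y\equiv\ell v$ with $0\lqs v<b$. Divide the set of $y$ with $w(y)>w^*(y)$ into $2K$ classes, according to $v\bmod K$ and to whether $v<b/2$. It is enough to show, for each class $Y$, that
\begin{equation}\label{class}
 \sum_{y\in Y}w^*(y)\gqs\sum_{y\in Y}w(y)-\dim V\cdot\max_yw(y).
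\end{equation}
Order $Y$ by increasing $v$. If $y'$ precedes $y$, then
\begin{equation}\label{gap}
 K\lqs v-v'<b/2.
\end{equation}
Evaluation at $y$ is a linear functional on $V$. Call $y\in Y$ a {\em pivot} if this functional is not in the span of the evaluations at earlier elements of $Y$. There are at most $\dim V$ pivots.

Let $\mathcal N$ be the set of integers $n\in[0,R)$ such that $\gamma(n)\neq0$ and $y:=n\bmod b$ is an element of $Y$ but not a pivot. Then $|\mathcal N|$ is at least the right side of \eqref{class}.

Take $n\in\mathcal N$ and put $x:=n\bmod\ell$. We claim that $\Gamma(x,\cdot)$ does not vanish identically on $Y$. For $y'$ preceding $y$, the point $(x,y')$ is the class of $n-\ell(v-v')$. By \eqref{gap} this integer lies in $(-k/2,0)$, so $\gamma(x,y')=0$. If $\Gamma(x,\cdot)$ vanished on $Y$, then the element $\Gamma(x,\cdot)-\gamma(x,\cdot)$ of $V$ would vanish at every such $y'$. As $y$ is not a pivot, it would vanish at $y$ as well. This contradicts $\gamma(n)\neq0$ and proves the claim.

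Finally, distinct $n,n'\in\mathcal N$ give distinct $x$. Suppose instead that $n-n'=\ell t$, and let $v$, $v'$ be the corresponding indices. Then $0<|t|<\min(K,b/2)$ and $t\equiv v-v'\bmod b$. Since $|v-v'|<b/2$, we get $t=v-v'$. This is a multiple of $K$, a contradiction. So $\Gamma$ has at least $|\mathcal N|$ nonzero entries with $y\in Y$, which proves \eqref{class}.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thmb}]
Write each $k\in\mathcal K$ as $\ell b$ with $\ell>\sqrt N$ prime, so that $z<b<\sqrt N$. Since $H<\sqrt N$, different $k$ have different $\ell$. Let $\mathcal L$ be the set of these primes.

Fix $k\in\mathcal K$, and put $s=2k-N-1$ and $R=R_s\asymp\sqrt N\log N$. As $s\lqs\sqrt N/5$ and $z>m$, Proposition \ref{iso} applies. Let $w$ be as in Proposition \ref{rigid} for $\gamma=\gamma_s \bmod p$, and define a random variable on $\Z/L_0$ by
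\[
 X_k(y):=w(y\bmod b)/\ell.
\]
Since $w\lqs R/b+1\lqs2R/b$, we have
\begin{equation}\label{xk}
 0\lqs X_k\ll\frac{\log N}{\sqrt N}, \qquad \E_yX_k=\frac{\alpha_sR}k\gg\alpha\,\frac{\log N}{\sqrt N}.
\end{equation}
By Lemma \ref{many},
\begin{equation}\label{tee}
 T:=\sum_{k\in\mathcal K}\E_yX_k\gg\alpha\,\frac{\log N}{\log z}\gg\alpha\sqrt{\log N}.
\end{equation}

We first compare $X_k(y)$ with $\norm{G_\ell(\cdot,y)}$. Work on one block from Proposition \ref{iso}. Let $\kappa(y)$ be a most frequent value of $k^2G_\ell(\cdot,y)$ modulo $p$, and put $\Gamma(x,y):=k^2G_\ell(x,y)-\kappa(y)$. Then $w^*(y)=\ell\norm{G_\ell(\cdot,y)}$. For every $x$, the function $\Gamma(x,\cdot)-\gamma(x,\cdot)$ lies in the span of $V$ and the single function $\gamma(0,\cdot)+\kappa$. This span has dimension at most
\[
 b-\varphi(b)+1\lqs1+\sum_{r\mid b}\frac br\ll\frac{b\log N}z.
\]
Also $\lceil R/\ell\rceil\ll\log N$. Apply Proposition \ref{rigid}, divide by $\ell b$ and average over the blocks. With \eqref{xk} this gives
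\[
 \E_y\bigl(X_k(y)-\norm{G_\ell(\cdot,y)}\bigr)_+\ll\frac{(\log N)^3}{z\sqrt N}.
\]
Summing over $k$,
\begin{equation}\label{m1}
 \E_y\Bigl(\sum_{k\in\mathcal K}X_k(y)-S_{\mathcal L}(y)\Bigr)_+\ll\frac{(\log N)^3}z.
\end{equation}

Next, $X_k$ and $X_{k'}$ are independent when their cofactors $b$ and $b'$ are coprime. For given $k$, the number of $k'\in\mathcal K$ with $(b,b')>1$, including $k'=k$, is at most
\[
 \sum_{r\mid b}\Bigl(\frac Hr+1\Bigr)\ll\frac{\sqrt N\log N}z.
\]
So \eqref{xk} implies
\begin{equation}\label{m2}
 \operatorname{Var}\Bigl(\sum_{k\in\mathcal K}X_k\Bigr)\ll\frac{(\log N)^3}z.
\end{equation}

If $S_{\mathcal L}(y)<T/4$, then either $\sum_kX_k(y)<T/2$ or $\sum_kX_k(y)-S_{\mathcal L}(y)>T/4$. By \eqref{m2}, \eqref{m1} and the inequalities of Chebyshev and Markov, the proportion of such $y$ is
\[
 \ll\Bigl(\frac1{T^2}+\frac1T\Bigr)\frac{(\log N)^3}z\ll\alpha^{-2}e^{-c\sqrt{\log N}}.
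\]
Together with \eqref{tee}, this proves the theorem.
\end{proof}

The proofs of Theorems \ref{ma1} and \ref{ma2} are now complete.

\section{Proof of Theorem \ref{ma3}}
We remove the waves that we do not control by repeated differencing. This is the $q$-analog of van der Corput's method, due to Heath-Brown \cite{HB} and to Graham and Ringrose \cite{GR}. The next lemma shows that the remaining waves survive the process. Its proof is the self-correction argument of Blum, Luby and Rubinfeld \cite{BLR}. Put $\nabla_hG(x):=G(x+h)-G(x)$.

\begin{lemma}\label{blr}
For $\ell\neq p$ and $G:\Z/\ell\to\Fp$ we have $\E_h\norm{\nabla_hG}\gqs\norm G/6$.
\end{lemma}
\begin{proof}
Call the left side $\epsilon$. We may assume that $\epsilon<1/6$. The quantity $\norm\cdot$ is subadditive and invariant under translation, and
\begin{equation}\label{coc}
 \nabla_hG(x)=\nabla_{h'}G(x)+\nabla_{h-h'}G(x+h').
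\end{equation}
Averaging over $h'$ shows that $\norm{\nabla_hG}\lqs2\epsilon<1/3$ for every $h$. So $\nabla_hG$ takes some value $\kappa(h)$ at more than two thirds of all $x$. For some $x$, all three terms in \eqref{coc} take these values, and hence $\kappa(h)=\kappa(h')+\kappa(h-h')$. A homomorphism $\Z/\ell\to\Fp$ is zero. Therefore $\epsilon$ is the proportion of pairs $(x,h)$ with $G(x+h)\neq G(x)$, and this is at least $\norm G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ma3}]
By \eqref{four}, it is enough to bound the average of
\[
 \Phi(n):=\mathbf 1_{n\equiv-n_0\bmod Q}\cdot e(f(n)/m)
\]
over any $X$ consecutive integers. Put $t:=\lceil(\log\log N)/10\rceil$. Then $X\gqs e^{3N/t}$ and $12^t\lqs12(\log N)^{1/4}$.

Take $\mathcal L$ from Proposition \ref{boot} and let $P_0\lqs\exp(\sqrt N\log N)$ be the product of its elements. Divide the other primes in $(\sqrt N,N]$ into $t$ groups, with products $P_1,\dots,P_t\lqs e^{2N/t}$. This is achieved by always placing the next prime in the group with the smallest product. For $h=(h_1,\dots,h_t)\in\{1,\dots,P_0\}^t$ set
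\[
 n(h):=n+L_0(h_1P_1+\dots+h_tP_t).
\]
These shifts are at most $e^{2.5N/t}$. So replacing $\Phi(n)$ by $\E_h\Phi(n(h))$ changes our average by $O(e^{-N/(2t)})$.

Fix $n$. Then $y=n(h)\bmod L_0$ does not depend on $h$. By Lemma \ref{add},
\[
 \Phi(n(h))=\Psi(h)\prod_{i=1}^t\phi_i(h), \qquad \Psi(h):=\prod_{\ell\in\mathcal L}e\bigl(G_\ell(n(h),y)/m\bigr).
\]
Here $\phi_i$ collects the factors with $\ell\mid P_i$, and $\phi_1$ also absorbs the factors depending only on $y$. Thus $|\phi_i|\lqs1$ and $\phi_i$ does not depend on $h_i$.

Apply the Cauchy--Schwarz inequality $t$ times. The $i$th application removes $\phi_i$ and replaces $h_i$ by two independent copies $h_i$, $h_i'$. The residues of $n(h)$ and of the numbers $u_i:=L_0P_i(h_i'-h_i)$, modulo the primes in $\mathcal L$, are uniform and jointly independent. We obtain
\[
 \bigl|\E_h\Phi(n(h))\bigr|^{2^t}\lqs\prod_{\ell\in\mathcal L}\E_{u_1,\dots,u_t\in\Z/\ell}\Bigl|\E_{x\in\Z/\ell}\;e\bigl(\nabla_{u_1}\cdots\nabla_{u_t}G_\ell(x,y)/m\bigr)\Bigr|.
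\]
By \eqref{one} and $t$ uses of Lemma \ref{blr}, the factor at $\ell$ is at most $1-4m^{-2}6^{-t}\norm{G_\ell(\cdot,y)}$. Hence
\[
 \bigl|\E_h\Phi(n(h))\bigr|\lqs\exp\bigl(-4m^{-2}12^{-t}S_{\mathcal L}(y)\bigr).
\]
As $n$ runs over $X$ consecutive integers, $y$ is uniformly distributed up to a total error $O(L_0/X)$. Proposition \ref{boot} now shows that our average is $O\bigl(\exp(-c(\log N)^{1/4})\bigr)$.
\end{proof}

\section{General denumerants}\label{den}
In this section only the waves of prime period are used. We show that such a wave cannot be nearly constant for two values of $N$ that are a moderate distance apart.

\begin{proof}[Proof of Theorem \ref{ma4}]
By \eqref{four}, it is enough to show that $B(f)\lqs\exp(-N^\theta)$, with the stated number of exceptions, for each of finitely many choices of the fixed data. Fix $\epsilon>0$ with $\theta+\epsilon<1/5$. For large $X$ put
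\[
 H:=X^{\theta+\epsilon}, \qquad H_1:=\bigl(\sqrt X/(8H)\bigr)^{2/3}.
\]
Let $\mathcal P$ be the set of primes in $\mathcal A\cap(3X/5,X]$, and consider $N\in\mathcal A\cap(X,11X/10]$. Lemma \ref{prime} applies with $A=\mathcal A\cap[1,N]$ to every $\ell\in\mathcal P$. Call $N$ {\em exceptional} if $\ell\norm{f_\ell}\lqs H$ for more than half of the $\ell\in\mathcal P$. If $N$ is not exceptional, then
\[
 S_{\mathcal P}(y)\gqs\frac{|\mathcal P|H}{2X}=X^{\theta+\epsilon-o(1)}
\]
for every $y$, and \eqref{key} gives the desired bound.

Suppose that $N<N'$ are both exceptional and that $h:=N'-N\lqs H_1$. We claim that
\begin{equation}\label{claim}
 \bigl|\mathcal A\cap(N,N']\bigr|\lqs HX^{o(1)}.
\end{equation}
Some $\ell\in\mathcal P$ satisfies $\ell\norm{f_\ell}\lqs H$ for both $N$ and $N'$. Let $u$ and $u'$ be the corresponding polynomials from Lemma \ref{prime}. Comparing values at the $\ell$th roots of unity with \eqref{urho}, and then reducing modulo $p$, we find
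\begin{equation}\label{uu}
 u(q)=u'(q)\prod_{a\in\mathcal A\cap(N,N']}(1-q^{-a}) \qquad\text{in } \Fp[q]/(q^\ell-1).
\end{equation}
By Dirichlet's approximation theorem there are integers $t$ and $b$ with
\[
 1\lqs t\lqs\sqrt{\ell/h}, \qquad |b|\lqs\sqrt{\ell h}, \qquad tN\equiv b\bmod\ell.
\]
The substitution $q\mapsto q^t$ only permutes the coefficients of $u$ and $u'$. Up to a sign and a power of $q$, it turns the product in \eqref{uu} into
\[
 \Pi(q):=\prod_{1\lqs i\lqs h,\ N+i\in\mathcal A}\bigl(1-q^{|b+ti|}\bigr).
\]
No exponent $|b+ti|$ is zero, since $\ell<N+i<2\ell$, and each value occurs at most twice. Also $\deg\Pi\lqs2h\sqrt{\ell h}$, so the condition $h\lqs H_1$ ensures that
\begin{equation}\label{room}
 H(\deg\Pi+1)\lqs\ell/2.
\end{equation}

Subtract a multiple of $1+q+\dots+q^{\ell-1}$ from $u'(q^t)$ to obtain a polynomial $U$ with at most $H$ terms. This does not change the product with $\Pi$ modulo $q^\ell-1$, and $U\neq0$ by Lemma \ref{prime}. The exponents of $U$ have a cyclic gap of length at least $\ell/H>\deg\Pi$. So, after multiplying $U$ by a power of $q$ and reducing modulo $q^\ell-1$, we may assume that $\deg(U\Pi)<\ell$.

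The coefficients of the nonzero polynomial $U\Pi\in\Fp[q]$ are now a rearrangement of those of $\pm u$. By \eqref{room}, at most $\ell/2$ of them are nonzero, so $0$ is a most frequent value. It follows that $U\Pi$ has at most $H$ terms.

Fix an exponent $n_1$ occurring in $U\Pi$. If $1-q^j$ divides $U\Pi$, then the coefficients in each class modulo $j$ sum to zero. So $j$ divides $n_2-n_1$ for some other exponent $n_2$. There are fewer than $H$ such differences, and each has $X^{o(1)}$ divisors. Applying this to each $j=|b+ti|$ proves \eqref{claim}.

By \eqref{claim}, an interval of length $H_1$ contains at most $HX^{o(1)}$ exceptional $N$. So the number in $(X,11X/10]$ is at most
\[
 \frac X{H_1}\,HX^{o(1)}=X^{(2+5\theta+5\epsilon)/3+o(1)}.
\]
Sum over a geometric progression of values of $X$ and let $\epsilon\to0$.
\end{proof}

\section{Future work}
Since $p_N(n)=p(n)$ for $n\lqs N$, Theorem \ref{ma1} and the conjecture of Parkin and Shanks lie at opposite ends of a single statement.

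\begin{conj}\label{cja}
The proportion of $n\lqs X$ with $p_N(n)$ odd tends to $1/2$ as $\min(N,X)\to\infty$.
\end{conj}

Theorem \ref{ma3} proves this for $X\gqs\exp(30N/\log\log N)$, and so for $N\lqs C\log X$ with any fixed $C$. Each differencing step loses a constant factor in the exponent, so reaching $N=X^c$ will need a different idea.

The error term in Theorem \ref{ma2} is probably far from the truth. If the values of $W_\ell$ modulo $m$ behaved randomly, then each prime $\ell\in(N/2,N]$ would contribute a factor of about $\ell^{-1/2}$ to the bias. This suggests the following.

\begin{conj}
The error term in \eqref{dens} may be replaced by $O(e^{-cN})$.
\end{conj}

Our rate is limited by Theorem \ref{thma}. With the proof of Proposition \ref{boot}, it shows that $\gg s\log s$ coefficients of $(q)_s$ are nonzero modulo $p$, whereas we expect the true order to be $s^2$.

Finally, the pentagonal number theorem ties Section \ref{pfa} to the parts $1,2,\dots,N$. It would be interesting to know which of the sets $\mathcal A$ in Theorem \ref{ma4} give equidistribution as $N\to\infty$ with no exceptions.

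{\small
\begin{thebibliography}{BLR93}

\bibitem[BLR93]{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. {\em J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem[Gaj22]{Ga} K. Gajdzica. A note on the restricted partition function $p_{\mathcal A}(n,k)$. {\em Discrete Math.}, 345, 2022. arXiv:2104.04341.

\bibitem[GR90]{GR} S. W. Graham and C. J. Ringrose. Lower bounds for least quadratic nonresidues. In {\em Analytic Number Theory (Allerton Park, 1989)}, pages 269--309. Birkh\"auser, 1990.

\bibitem[HB78]{HB} D. R. Heath-Brown. Hybrid bounds for Dirichlet $L$-functions. {\em Invent. Math.}, 47:149--170, 1978.

\bibitem[HR74]{HR} H. Halberstam and H.-E. Richert. {\em Sieve Methods}. Academic Press, 1974.

\bibitem[Kar18]{Ka} K. Karhadkar. Parity of the partition function $p(n,k)$. arXiv:1809.07459, 2018.

\bibitem[Kr\"a88]{Kr} E. Kr\"atzel. {\em Lattice Points}. Kluwer, 1988.

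\bibitem[Kro05]{Kro} B. Kronholm. On congruence properties of $p(n,m)$. {\em Proc. Amer. Math. Soc.}, 133:2891--2895, 2005.

\bibitem[Kwo89]{Kw} Y. H. H. Kwong. Minimum periods of partition functions modulo $M$. {\em Utilitas Math.}, 35:3--8, 1989.

\bibitem[New60]{Ne} M. Newman. Periodicity modulo $m$ and divisibility properties of the partition function. {\em Trans. Amer. Math. Soc.}, 97:225--236, 1960.

\bibitem[NW87]{NW} A. Nijenhuis and H. S. Wilf. Periodicities of partition functions and Stirling numbers modulo $p$. {\em J. Number Theory}, 25:308--312, 1987.

\bibitem[O'S18]{OS} C. O'Sullivan. Partitions and Sylvester waves. {\em Ramanujan J.}, 47:339--381, 2018. arXiv:1702.03611.

\bibitem[PS67]{PS} T. R. Parkin and D. Shanks. On the distribution of parity in the partition function. {\em Math. Comp.}, 21:466--480, 1967.

\bibitem[Rad12]{Ra} C.-S. Radu. A proof of Subbarao's conjecture. {\em J. Reine Angew. Math.}, 672:161--175, 2012.

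\bibitem[Val77]{Va} L. G. Valiant. Graph-theoretic arguments in low-level complexity. In {\em Mathematical Foundations of Computer Science 1977}, pages 162--176. Springer, 1977.

\bibitem[Wan26]{Wa} L. Wang. New lower bounds for even and odd values of the partition function. arXiv:2611.10899, 2026.

\end{thebibliography}
}

\end{document}
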